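\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathbf i}\newcommand{\jj}{\mathbf j}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}\newcommand{\ex}{\mathbf{ex}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
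\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Quantum cluster characters for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berenstein and Rupel attached a quantum polynomial $X_{V,\ii}$ to a representation $V$ of an acyclic valued quiver and a word $\ii$ in its vertices. They showed that exceptional representations give quantum cluster variables when $\ii$ is a doubled source-adapted word, and conjectured the same for all reduced words. We prove that for every word, reduced or not, the character of a rigid representation is zero or a quantum cluster monomial. If the word contains the doubled word, the character is a cluster monomial exactly when $V$ is rigid, and a cluster variable exactly when $V$ is exceptional. This proves a corrected form of the conjecture, whose literal form is false. The main step shows that deleting a letter from a word preserves cluster monomials. We also prove that the counting polynomials of flags in rigid valued representations have nonnegative coefficients, which gives quantum Laurent positivity in all acyclic skew-symmetrizable seeds.
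\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two goals:

$\bullet$ to identify the characters of rigid representations with cluster monomials, for all words;

$\bullet$ to prove that the coefficients of these characters are positive, for all valuations.

\medskip

A word $\ii=(i_1,\dots,i_m)$ in the simple roots of a symmetrizable Kac--Moody algebra determines a quantum polynomial algebra $P_\ii$ in variables $t_1,\dots,t_m$. It also determines an upper quantum cluster algebra $\cU_\ii$ of Laurent polynomials in these variables. Berenstein and Rupel \cite{BR} extended the Feigin homomorphism with values in $P_\ii$ to the dual Hall algebra of an acyclic valued quiver. A representation $V$ is sent to a generating function $X_{V,\ii}$ of its flags.

Their main result \cite[Theorem 2.9]{BR} concerns the word $\ii=(\ii_0,\ii_0)$, where $\ii_0$ lists the vertices in a source-adapted order. It says that the Feigin homomorphism takes values in $\cU_\ii$, that the exceptional representations give the non-initial cluster variables, and that for reduced $\ii$ the image becomes all of $\cU_\ii$ after localization. Their Conjecture 2.12 proposes an extension to all reduced words.

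Parts (a) and (c) of that conjecture, on the localized image and on the twist, now follow from the work of Goodearl and Yakimov \cite{GY}, Kimura and Oya \cite{KO}, and Oya \cite{Oya}. Part (b) predicts that $X_{V,\ii}$ is a cluster variable whenever $V$ is exceptional. This asks for a sequence of mutations reaching a given element, and the results just cited do not supply one. To our knowledge, later work on Hall algebra characters, such as \cite{DXZ,SXX}, identifies them with cluster variables only in acyclic cluster algebras. For a general word, $\cU_\ii$ need not be acyclic. We prove the following.

\begin{theorem}[Main Theorem \ref{th:main}]
Let $\ii$ be any word. Then $X_{V,\ii}\in\cU_\ii$ for all $V$, and $X_{V,\ii}$ is zero or a cluster monomial if $V$ is rigid. If $\ii$ has $(\ii_0,\ii_0)$ as a subword, then $X_{V,\ii}$ is a cluster monomial if and only if $V$ is rigid, and a cluster variable if and only if $V$ is exceptional.
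\end{theorem}

Both zero and proper products of cluster variables occur for exceptional $V$ and reduced $\ii$ (Section \ref{sec:examples}), so the conjecture has to be corrected in this way.

The proof treats all words at once. Moving the first letter of a word to the end preserves cluster monomials. Combining this with Qin's freezing theorem \cite{QinF}, we show that the substitution $t_p=0$ sends cluster monomials to cluster monomials or to zero (Theorem \ref{th:deletion}). We may therefore add a letter at either end of a word and remove it afterwards. This lets us apply reflections from both sides and reduce an exceptional representation to a simple one. The intermediate elements need not come from representations of the quiver, and we control them by a stability condition.

The same stability condition identifies the character of an exceptional representation with that of a cuspidal module over a Khovanov--Lauda--Rouquier (KLR) algebra. This gives the positivity expected in \cite[Remark 2.8]{BR}.

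\begin{theorem}[Theorem \ref{th:positive} and Corollary \ref{cor:positive}]
The counting polynomials of flags in a rigid representation of an acyclic valued quiver have nonnegative coefficients. Quantum cluster variables have nonnegative Laurent expansions in every acyclic skew-symmetrizable seed.
\end{theorem}

For Grassmannians this was proved by Qin \cite{QinS} for equally valued quivers and by Rupel \cite{RupK} for two vertices. Quantum Laurent positivity in all seeds is due to Davison \cite{Dav} in the skew-symmetric case, and was recently obtained by Tang \cite{Tang} in skew-symmetrizable rank three. Our result has no restriction on rank or valuation, but it concerns acyclic seeds only.

\subsection{Sources of the methods}
In the commutative setting, rotation of a word is known to be a cluster transformation up to coefficients \cite{SW,CGGLSS}. A cluster realization of Lusztig's braid group symmetries in finite type appears in \cite{GS}. Qin \cite{QinA} uses freezing to compare the cluster algebras of different words. Our recursion by reflections of both signs is modelled on the recursions of Tingley and Webster for KLR modules \cite{TW} and of Dana, Speyer and Thomas for bricks over preprojective algebras \cite{DST}. The stability condition attached to an exceptional representation goes back to Schofield \cite{Sch}.

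\section{Definitions and main results}\label{sec:main}

Let $A=(a_{ij})$ be a symmetrizable generalized Cartan matrix indexed by $I=\{1,\dots,n\}$. Fix positive integers $d_i$ such that $c_{ij}=d_ia_{ij}$ is symmetric. The root lattice $\cQ=\bigoplus\ZZ\alpha_i$ has the form $(\alpha_i,\alpha_j)=c_{ij}$ and the reflections $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. Let $\kk$ be a field of characteristic zero and let $v^{1/2}\in\kk^\times$ be an element of infinite order. The \emph{generic case} is $\kk=\QQ(v^{1/2})$ with $v$ an indeterminate. We write $\doteq$ for equality up to a factor in $\kk^\times$.

A \emph{word} is any sequence $\ii=(i_1,\dots,i_m)\in I^m$. The letters of a subword need not be consecutive. The quantum torus $\cL_\ii$ has the basis $t^\ba$, $\ba\in\ZZ^m$, with
\[
t^\ba t^\bb=v^{\frac12\Lambda(\ba,\bb)}t^{\ba+\bb},\qquad
\Lambda(\eps_k,\eps_\ell)=\operatorname{sgn}(k-\ell)\,c_{i_ki_\ell}.
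\]
Thus the elements $t_k=t^{\eps_k}$ satisfy $t_\ell t_k=v^{c_{i_ki_\ell}}t_kt_\ell$ for $k<\ell$. Let $P_\ii$ be the subalgebra they generate and $\cK_\ii$ its skew field of fractions. We give $t^\ba$ the degree $|\ba|=\sum a_k\alpha_{i_k}$. For $z\in\cL_\ii$, the set of exponents occurring in $z$ is $\supp z$.

Let $k^+$ be the first position after $k$ carrying the letter $i_k$, or $m+1$ if there is none, and put $\ex=\{k: k^+\le m\}$. With the convention $a_{m+1}=0$, define
\begin{equation}\label{eq:xi}
\xi_k(\ba)=-a_k-a_{k^+}-\sum_{k<p<k^+}a_{i_ki_p}a_p\quad(1\le k\le m),\qquad
\be_k=\eps_k-\eps_{k^+}\quad(k\in\ex).
\end{equation}
The $\xi_k$ are the coordinates of the automorphism $\varphi_\ii$ of $\ZZ^m$ used in \cite{BR}. The definitions give
\begin{equation}\label{eq:compatible}
\Lambda(\be_k,\ba)=2d_{i_k}\xi_k(\ba)\qquad(k\in\ex).
\end{equation}
The quantum seed $\Sigma_\ii$ of \cite{BR} has the cluster $X_1,\dots,X_m$ determined by $t^\ba=X^{(\xi_1(\ba),\dots,\xi_m(\ba))}$, and the exchange matrix $b_{pk}=\xi_p(\be_k)$. Let $\cU_\ii\subset\cL_\ii$ be its upper quantum cluster algebra \cite{BZ}, with the coefficients $X_k$, $k\notin\ex$, inverted.

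A \emph{cluster monomial} is a normalized monomial $Y^\ba$ in the cluster $Y_1,\dots,Y_m$ of a seed mutation equivalent to $\Sigma_\ii$, with $a_k\ge0$ for all $k\in\ex$. We call it a \emph{cluster variable} if $\sum_{k\in\ex}a_k=1$. Thus we allow a Laurent monomial in the coefficients as a factor. Such factors already occur in the proof of \cite[Theorem 2.9]{BR}.

Now let $(Q,\mathbf d)$ be an acyclic valued quiver with Cartan matrix $A$, and consider its finite-dimensional representations over a finite field $\FF$. Whenever representations are involved, we take $\kk=\RR$ and $v^{1/2}=|\FF|^{1/4}$. Number the vertices so that every arrow goes from a smaller to a larger one, and put $\ii_0=(1,\dots,n)$. Write $S_i$ for the simple representations, $|V|\in\cQ$ for the dimension vector, and
\[
\langle V,W\rangle=\dim_\FF\Hom(V,W)-\dim_\FF\Ext^1(V,W).
\]
A representation $V$ is \emph{rigid} if $\Ext^1(V,V)=0$, and \emph{exceptional} if it is also indecomposable. Let $\cF_{\ii,\ba}(V)$ be the set of flags $V=V_0\supset\dots\supset V_m=0$ with $V_{k-1}/V_k\cong S_{i_k}^{\oplus a_k}$. The $\ii$-character of \cite{BR} is
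\begin{equation}\label{eq:character}
X_{V,\ii}=\sum_{\ba\in\ZZ_{\ge0}^m}v^{-\sum_{k<\ell}a_ka_\ell\langle S_{i_\ell},S_{i_k}\rangle}\,|\cF_{\ii,\ba}(V)|\;t^\ba .
\end{equation}

\begin{maintheorem}\label{th:main}
Let $(Q,\mathbf d)$ be an acyclic valued quiver and let $\ii$ be any word.

(a) $X_{V,\ii}\in\cU_\ii$ for every representation $V$.

(b) If $V$ is rigid and $\cF_{\ii,\ba}(V)\neq\emptyset$ for some $\ba$, then $X_{V,\ii}$ is a cluster monomial of $\cU_\ii$.

(c) Suppose that $(\ii_0,\ii_0)$ is a subword of $\ii$. Then $X_{V,\ii}$ is a cluster monomial if and only if $V$ is rigid, and a cluster variable if and only if $V$ is exceptional. These cluster variables are non-initial, and those of non-isomorphic representations are distinct even up to coefficients.
\end{maintheorem}

The proof is in Section \ref{sec:quivers}. It rests on the next two theorems, which hold for any $(\kk,v^{1/2})$ and do not involve a quiver. Let $\ii\setminus p$ denote $\ii$ with the letter in position $p$ removed.

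\begin{theorem}\label{th:deletion}
Let $z$ be a cluster monomial of $\cU_\ii$ which contains no negative power of $t_p$. Then $z|_{t_p=0}$ is zero or a cluster monomial of $\cU_{\ii\setminus p}$.
\end{theorem}

This is proved in Section \ref{sec:rotation}.

\begin{remark}
Let $u\le w$ in the Bruhat order, let $\ii$ be a reduced word for $w$, and let $\jj$ be a reduced subword for $u$. Under the Feigin homomorphisms, restriction from the closed quantum unipotent cell of $w$ to that of $u$ sets the variables outside $\jj$ to zero. By Theorem \ref{th:deletion}, it sends each cluster monomial regular on the closed cell to a cluster monomial or to zero.
\end{remark}

Let $\cA$ be the $\cQ$-graded subalgebra of $\prod_\ii P_\ii$, the product over all words, generated by the families
\[
x_j=\Big(\sum_{k:\,i_k=j}t_k\Big)_{\ii}\qquad(j\in I).
\]
The projections $x\mapsto x_\ii$ are the Feigin homomorphisms. Checking on generators, we see that
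\begin{equation}\label{eq:restriction}
x_{\ii\setminus p}=x_\ii|_{t_p=0}\qquad(x\in\cA).
\end{equation}
A \emph{prefix} of $x\in\cA$ is a vector $\sum_{k\le p}a_k\alpha_{i_k}$, where $\ii$ is any word, $\ba\in\supp x_\ii$ and $0\le p\le m$. For an additive map $\theta:\cQ\to\RR$ with $\theta(\beta)=0$, let $\cA^\theta_\beta$ be the space of all $x\in\cA$ of degree $\beta$ such that $\theta\ge0$ on every prefix of $x$. We call its elements \emph{$\theta$-semistable}.

\begin{theorem}\label{th:stable}
Let $\beta$ be a positive real root and suppose that $\ker\theta=\ZZ\beta$. Then $\cA_\beta^\theta$ is spanned by one nonzero element $x^{\beta,\theta}$ such that, for every word $\ii$, the component $x^{\beta,\theta}_\ii$ is zero or a cluster monomial of $\cU_\ii$. For any $(\kk,v^{1/2})$ these components are the specializations of the generic ones.
\end{theorem}

This is proved in Section \ref{sec:stable}. To state the last result, recall from \cite[Corollary 2.7]{BR} that flags in a rigid representation $V$ have counting polynomials $p^V_{\ii,\ba}\in\ZZ[q]$. That is, over every finite field $\FF$, the rigid representation of dimension vector $|V|$ has $p^V_{\ii,\ba}(|\FF|)$ flags of type $(\ii,\ba)$.

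\begin{theorem}\label{th:positive}
(a) In the generic case, $x^{\beta,\theta}$ is the character of a simple graded module over the KLR algebra. In particular, all its coefficients lie in $\ZZ_{\ge0}[v^{\pm1}]$.

(b) For every rigid representation $V$ of an acyclic valued quiver and all $\ii,\ba$, one has $p^V_{\ii,\ba}\in\ZZ_{\ge0}[q]$.
\end{theorem}

The proof is in Section \ref{sec:klr}. By \cite[Theorem 1.1]{Rup}, the Laurent coefficients of a non-initial cluster variable in an acyclic seed are, up to powers of $q^{1/2}$, the counting polynomials of the Grassmannians of an exceptional representation. These are the polynomials $p^V_{(\ii_0,\ii_0),\ba}$, so we obtain the following.

\begin{corollary}\label{cor:positive}
In any skew-symmetrizable quantum cluster algebra, the Laurent expansion of every cluster variable in an acyclic seed has coefficients in $\ZZ_{\ge0}[q^{\pm1/2}]$.
\end{corollary}

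\begin{remark}
Rupel \cite{RupT} conjectured that rigid representations give characters of simple KLR modules. Theorem \ref{th:positive}(a) and Proposition \ref{pr:exceptional} prove this for exceptional representations. We do not prove simplicity in the decomposable case.
\end{remark}

\section{Seeds, charts, and freezing}\label{sec:seeds}

\subsection{Charts}
We describe seeds by vectors in a fixed lattice, in the manner of \cite{FG}. Suppose that a seed of $\cU_\ii$ has exchange matrix $(b_{pk})$ and cluster $M(t^{\by_1}),\dots,M(t^{\by_m})$, where $M$ is an automorphism of $\cK_\ii$ and $\by_1,\dots,\by_m$ is a basis of $\ZZ^m$. Put $\bff_k=\sum_pb_{pk}\by_p$ for $k\in\ex$. We call $(M,\{\bff_k\})$ a \emph{chart} of the seed, and $d_{i_k}$ the \emph{multiplier} of $\bff_k$. For example, $(\mathrm{id},\{\be_k\})$ is a chart of $\Sigma_\ii$.

The compatibility \eqref{eq:compatible} is preserved by mutation \cite{BZ}, so $\Lambda(\bff_k,\by_p)=2d_{i_k}\delta_{kp}$. Hence the cluster monomials of the seed are the elements
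\begin{equation}\label{eq:monomials}
M(t^\ba)\quad\text{with}\quad\Lambda(\bff_k,\ba)\ge0\ \text{ for all }k\in\ex.
\end{equation}

\begin{lemma}\label{le:mutation}
Let $(M,\{\bff_\ell\})$ be a chart, let $k\in\ex$, and put $\bff=\bff_k$ and $\eta=\Lambda(\bff,\cdot)/2d_{i_k}$. There is a unique automorphism $\mu_\bff$ of $\cK_\ii$ such that
\[
\mu_\bff(t^\ba)=t^\ba\ \text{ if }\eta(\ba)=0,\qquad
\mu_\bff(t^\ba)=t^\ba+t^{\ba-\bff}\ \text{ if }\eta(\ba)=-1 .
\]
The seed mutated at $k$ has the chart $(M\mu_\bff,\{\bff'_\ell\})$, where $\bff'_k=-\bff$ and $\bff'_\ell=\bff_\ell+[-\eta(\bff_\ell)]_+\bff$ for $\ell\neq k$.
\end{lemma}

\begin{proof}
Put $\by'_k=-\by_k+\sum_p[b_{pk}]_+\by_p$, and $\by'_p=\by_p$ for $p\ne k$. The new variable is $M(t^{\by'_k}+t^{\by'_k-\bff})$. By \cite{BZ}, the new cluster generates a quantum torus with fraction field $\cK_\ii$ and with the same relations as the $t^{\by'_p}$. So there is an automorphism $\mu_\bff$ which fixes $t^{\by_p}$ for $p\neq k$ and sends $t^{\by'_k}$ to $t^{\by'_k}+t^{\by'_k-\bff}$. The kernel of $\eta$ is spanned by the $\by_p$ with $p\ne k$, and $\eta(\by'_k)=-1$. This gives both formulas and the uniqueness.

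For $p,\ell\ne k$, matrix mutation reads $b'_{p\ell}=b_{p\ell}+[b_{pk}]_+b_{k\ell}+b_{pk}[-b_{k\ell}]_+$. Since $b_{k\ell}=\eta(\bff_\ell)$, substitution gives $\sum_pb'_{p\ell}\by'_p=\bff'_\ell$.
\end{proof}

By \eqref{eq:monomials} and the lemma, one chart together with its multipliers determines all cluster monomials. The basis $\by_p$ is not needed for this.

\subsection{Laurent expansions}
In this subsection $\Sigma$ is any seed of $\cU_\ii$, with cluster $Y_1,\dots,Y_m$ and exchange matrix $\tilde B=(\bb^k)_{k\in\ex}$.

\begin{lemma}\label{le:line}
Let $z\in\cU_\ii$ and $k\in\ex$. If a monomial $Y^\ba$ with $a_k<0$ occurs in $z$, then so does $Y^{\ba+r\bb^k}$ for some integer $r\neq0$. Consequently:

(a) a monomial $Y^\ba$ lies in $\cU_\ii$ only if it is a cluster monomial;

(b) a cluster variable is neither a unit of $\cU_\ii$ nor a product of two non-units.
\end{lemma}

\begin{proof}
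By \cite[Theorem 5.1]{BZ}, $z$ lies in the algebra generated by $Y_k$, its mutation $Y'_k$, and the $Y_p^{\pm1}$ with $p\ne k$. So the part of $z$ of degree $a_k$ in $Y_k$ is $h\,(Y'_k)^{-a_k}$ for a Laurent polynomial $h$. The two exponents of $Y'_k$ differ by $\bb^k$. Hence the part of $z$ supported on $\ba+\ZZ\bb^k$ is also a multiple of $Y'_k$, and cannot be a single term. Part (a) follows at once. Part (b) follows from (a), because every factor of a monomial in a quantum torus is proportional to a monomial.
\end{proof}

We use the following known results.

\begin{theorem}\label{th:freezing}
Let $z$ be a cluster monomial of $\cU_\ii$.

(a) {\rm(\cite{Tran,GHKK}; see \cite[Section 2.2]{QinA})} There are $\bg\in\ZZ^m$ and $\bn^{\max}\in\ZZ_{\ge0}^{\ex}$ such that
\[
z=\sum_{0\le\bn\le\bn^{\max}}c_\bn Y^{\bg+\tilde B\bn},\qquad c_\bn\in\ZZ[v^{\pm1/2}],\quad c_0=c_{\bn^{\max}}=1 .
\]

(b) {\rm(\cite[Theorem 1.1]{QinF})} For $F\subset\ex$, let $\mathfrak f_F(z)$ be the sum of the terms with $n_k=0$ for all $k\in F$. Then $\mathfrak f_F(z)$ is a cluster monomial of the algebra obtained from $\Sigma$ by declaring the $Y_k$, $k\in F$, to be invertible coefficients.
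\end{theorem}

These results are stated over $\ZZ[v^{\pm1/2}]$. They hold over $\kk$ as well. Indeed, by the Laurent phenomenon and the exchange relations, the cluster monomial given by a mutation sequence and an exponent vector specializes to the cluster monomial given by the same data.

The next lemma is a consequence of freezing; see \cite{Cao} for related criteria.

\begin{lemma}\label{le:commute}
Let $z_1,\dots,z_r$ be cluster monomials with $z_sz_{s'}\doteq z_{s'}z_s$ for all $s,s'$. Then they are cluster monomials of one seed.
\end{lemma}

\begin{proof}
By induction we may assume that $z_s=Y^{\ba_s}$ in $\Sigma$ for $s<r$. Let $F$ be the set of $k\in\ex$ such that $(\ba_s)_k>0$ for some $s<r$. Expand $z_r$ as in Theorem \ref{th:freezing}(a). Its two extreme terms commute with $z_s$ up to the same scalar. By compatibility, $\sum_kd_{i_k}n^{\max}_k(\ba_s)_k=0$. Thus $\bn^{\max}$ vanishes on $F$, and $z_r=\mathfrak f_F(z_r)$.

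By Theorem \ref{th:freezing}(b), $z_r$ is a normalized Laurent monomial in a seed reached by mutations outside $F$. By Lemma \ref{le:line}(a) it is a cluster monomial of that seed. These mutations do not change the variables occurring in $z_1,\dots,z_{r-1}$.
\end{proof}

\section{Rotation of words and proof of Theorem \ref{th:deletion}}\label{sec:rotation}

Fix $i\in I$ and a word $\jj=(j_1,\dots,j_m)$, and put $j_0=j_{m+1}=i$. We number the positions of $(i,\jj)$ by $0,\dots,m$ and call its variables $t_0,\dots,t_m$. We number the positions of $(\jj,i)$ by $1,\dots,m+1$ and call its variables $u_1,\dots,u_{m+1}$. For $0\le k\le m$ set
\[
\sigma_k=\sum_{\ell\le k,\ j_\ell=i}t_\ell,\qquad \tau_k=\sum_{\ell>k,\ j_\ell=i}u_\ell .
\]

\begin{proposition}\label{pr:rotation}
There is an isomorphism $R=R_{i,\jj}:\cK_{(\jj,i)}\to\cK_{(i,\jj)}$ such that
\begin{equation}\label{eq:R}
R(\tau_k)=\sigma_k^{-1}\quad(0\le k\le m),\qquad
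R(u_k)=v^{-\frac12a_{ij_k}c_{ij_k}}\,\sigma_k^{-a_{ij_k}}t_k\quad(j_k\ne i).
\end{equation}
It maps the cluster monomials of $\cU_{(\jj,i)}$ bijectively onto those of $\cU_{(i,\jj)}$.
\end{proposition}

\begin{proof}
We work in $\cK_{(i,\jj)}$. Let $0=k_0<k_1<\dots<k_r$ be the positions of $i$ in $(i,\jj)$. For $1\le s\le r$ put $\bg_s=\eps_0-\eps_{k_s}$ and
\[
\eta_s(\ba)=\frac{\Lambda(\bg_s,\ba)}{2d_i}=-a_0-a_{k_s}-\sum_{0<p<k_s}a_{ij_p}a_p .
\]
We claim that one can mutate the initial chart successively at $\bg_1=\be_0,\bg_2,\dots,\bg_r$, and that after step $s$ the vectors of the chart are
\[
\{\be_k: k\in\ex,\ k\ne0,k_s\}\cup\{-\bg_s,\ \bg_{s+1}\},
\]
with $\bg_{r+1}$ omitted. Consider the vectors other than $\bg_s$ which are present before step $s$. If $j_k\neq i$, then $\eta_s(\be_k)$ is $0$ or $-a_{ij_k}$, so it is nonnegative. If $j_k=i$ and $k\ne0,k_{s-1},k_s$, then $\eta_s(\be_k)=0$. All these vectors are unchanged by Lemma \ref{le:mutation}. There remain $-\bg_{s-1}$ (if $s>1$) and $\be_{k_s}$ (if $s<r$), and $\eta_s=-1$ on both. They become $\bg_s-\bg_{s-1}=\be_{k_{s-1}}$ and $\be_{k_s}+\bg_s=\bg_{s+1}$. This proves the claim. The automorphism after step $s$ is $M_s=\mu_{\bg_1}\cdots\mu_{\bg_s}$, where $M_0=\mathrm{id}$.

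Use primes for the lattice of $(\jj,i)$, and define a lattice isomorphism by
\[
\rho(\eps'_k)=\eps_k-a_{ij_k}\eps_0\quad(1\le k\le m),\qquad\rho(\eps'_{m+1})=-\eps_0 .
\]
It preserves $\Lambda$, since $a_{ij}c_{ij'}=a_{ij'}c_{ij}$. So it induces an isomorphism $\hat\rho:\cK_{(\jj,i)}\to\cK_{(i,\jj)}$. We have $\rho(\be'_k)=\be_k$ for $k\in\ex\setminus\{0\}$, and $\rho(\be'_{k_r})=-\bg_r$ if $r>0$. Thus $\rho$ takes the initial vectors of $(\jj,i)$ to the vectors obtained after step $r$, with the same multipliers. By Lemma \ref{le:mutation} and \eqref{eq:monomials}, $R=M_r\hat\rho$ is a bijection on cluster monomials.

It remains to compute $R$. We have $\eta_s(\eps_0)=-1$, and $\eta_s(\eps_k)=0$ for $k>k_s$. By induction on $s$,
\[
M_s(t_0)=\sigma_{k_s},\qquad M_s(t_k)=t_k\quad(k>k_s).
\]
In particular $R(u_{m+1})=\sigma_m^{-1}$. Next, $\eta_s(\rho\eps'_k)=0$ for $1\le k<k_s$. So for $k\le m$ we have $R(u_k)=M_s(t^{\rho\eps'_k})$, where $s$ is maximal with $k_s\le k$. For $j_k\ne i$ this is the second formula in \eqref{eq:R}. For $k=k_s$ we have $\eta_s(2\eps_0-\eps_k)=-1$, whence
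\[
\mu_{\bg_s}(t^{\eps_k-2\eps_0})=(t_0t_k^{-1}t_0+t_0)^{-1}=t_0^{-1}-(t_0+t_k)^{-1}.
\]
Applying $M_{s-1}$ gives $R(u_k)=\sigma_{k-1}^{-1}-\sigma_k^{-1}$. The first formula in \eqref{eq:R} follows by summation.
\end{proof}

For later use we record that $R(u_{m+1})=\sigma_m^{-1}$ and $R^{-1}(t_0)=\tau_0^{-1}$, and that for $1\le k\le m$
\begin{equation}\label{eq:Rfactored}
R(u_k)\doteq\begin{cases}\sigma_k^{-a_{ij_k}}t_k& j_k\ne i,\\ \sigma_{k-1}^{-1}t_k\sigma_k^{-1}& j_k=i,\end{cases}
\qquad
R^{-1}(t_k)\doteq\begin{cases}\tau_k^{-a_{ij_k}}u_k& j_k\ne i,\\ \tau_{k-1}^{-1}u_k\tau_k^{-1}& j_k=i.\end{cases}
\end{equation}

Any real numbers $\nu(t_k)$ define a \emph{monomial valuation} $\nu(z)=\min_{\ba\in\supp z}\sum_ka_k\nu(t_k)$ on a quantum torus, and it extends to the skew field of fractions. Let $\nu$ and $\nu'$ be monomial valuations for $(i,\jj)$ and $(\jj,i)$. We say that they are \emph{matched} if $\nu(Ru_k)=\nu'(u_k)$ and $\nu'(R^{-1}t_k)=\nu(t_k)$ for all $k$. In that case
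\begin{equation}\label{eq:matched}
\nu(Rz)=\nu'(z)\quad\text{whenever }z\in\cL_{(\jj,i)}\text{ and }Rz\in\cL_{(i,\jj)}.
\end{equation}
Indeed, applying $R$ term by term to $z$ gives one inequality, and applying $R^{-1}$ term by term to $Rz$ gives the other.

\begin{proof}[Proof of Theorem \ref{th:deletion}]
Write $\ii=(i,\jj)$ with positions $0,\dots,m$. We argue for all words at once, by induction on the number $p$ of letters preceding the deleted one.

Let $p=0$, and suppose that $z|_{t_0=0}\ne0$. By Theorem \ref{th:freezing}(a), $z=\sum c_\bn t^{\bg+\sum n_k\be_k}$ with $c_0=1$. Among the $\be_k$ only $\be_0$, if present, involves $\eps_0$, and it does so with coefficient $1$. So $g_0=0$ and $z|_{t_0=0}=\mathfrak f_F(z)$ for $F=\{0\}\cap\ex$. By Theorem \ref{th:freezing}(b),
\[
z|_{t_0=0}=M(t^\ba),\qquad\Lambda(\bff_k,\ba)\ge0\quad(k\in\ex\setminus\{0\}),
\]
for a chart $(M,\{\bff_k\})$ reached without mutating at $0$. The $\be_k$ with $k\ne0$ are the initial vectors of $\jj$, and they are $\Lambda$-orthogonal to $\eps_0$. By Lemma \ref{le:mutation}, $M$ fixes $t_0$, and $(M|_{\cK_\jj},\{\bff_k\}_{k\ne0})$ is a chart of $\cU_\jj$. Since $M(t^\ba)\in\cK_\jj$, we get $a_0=0$. So $z|_{t_0=0}$ is a cluster monomial of $\cU_\jj$.

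Now let $p\ge1$. By Proposition \ref{pr:rotation}, $z=R(z')$ for a cluster monomial $z'$ of $\cU_{(\jj,i)}$. Every $\sigma_k$ contains $t_0$ and every $\tau_k$ contains $u_{m+1}$. So \eqref{eq:Rfactored} shows that the valuations $\ord_{t_p}$ and $\ord_{u_p}$ are matched, and $z'$ contains no negative power of $u_p$.

Expansion in skew Laurent series in $t_p$ extends the substitution $t_p=0$ to a homomorphism from the ring $\{\ord_{t_p}\ge0\}$ to $\cK_{(i,\jj\setminus p)}$. By \eqref{eq:R}, it sends $R(u_p)$ to $0$, and $R(u_k)$ to $R_{i,\jj\setminus p}(u_k)$ for $k\ne p$. Therefore
\[
z|_{t_p=0}=R_{i,\jj\setminus p}\big(z'|_{u_p=0}\big).
\]
In $(\jj,i)$ only $p-1$ letters precede the deleted one. The induction hypothesis and Proposition \ref{pr:rotation} finish the proof.
\end{proof}

\section{Semistable elements and proof of Theorem \ref{th:stable}}\label{sec:stable}

Keep the notation of Section \ref{sec:rotation}. Let ${}^i\!\cA$ consist of the $x\in\cA$ such that no component $x_{(i,\jj)}$ involves $t_0$. Let $\cA^i$ consist of those such that no component $x_{(\jj,i)}$ involves $u_{m+1}$. The next proposition constructs a version of Lusztig's symmetry \cite[Chapter 38]{Lus} directly from rotation.

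\begin{proposition}\label{pr:T}
There is an algebra isomorphism $T_i:{}^i\!\cA\to\cA^i$ such that
\[
(T_ix)_{(i,\jj)}=R_{i,\jj}\big(x_{(\jj,i)}\big)\qquad\text{for all words }\jj .
\]
It acts on degrees by $s_i$.
\end{proposition}

\begin{proof}
For an arbitrary word $\ii$, let $\sigma_k$ and $\tau_k$ be the sums of the variables with letter $i$ in positions $\le k$ and $>k$ respectively. Then $(x_i)_\ii=\sigma_k+\tau_k$. Fix $j\ne i$, put $N=-a_{ij}$ and $c=c_{ij}=-d_iN$, and define families $y_{j,r}$ and $y'_{j,r}$ by
\[
(y_{j,r})_\ii=\sum_{k:\,i_k=j}t_k\tau_k^r,\qquad (y'_{j,r})_\ii=\sum_{k:\,i_k=j}\sigma_k^rt_k\qquad(r\ge0).
\]
For $i_k=j$ we have $t_k\sigma_k=v^c\sigma_kt_k$, $\tau_kt_k=v^ct_k\tau_k$ and $\tau_k\sigma_k=v^{2d_i}\sigma_k\tau_k$. Hence
\begin{align*}
y_{j,r}\,x_i-v^{c+2rd_i}x_i\,y_{j,r}&=(1-v^{2d_i(r-N)})\,y_{j,r+1},\\
x_i\,y'_{j,r}-v^{c+2rd_i}y'_{j,r}\,x_i&=(1-v^{2d_i(r-N)})\,y'_{j,r+1}.
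\end{align*}
Since $y_{j,0}=y'_{j,0}=x_j$, both families lie in $\cA$ for $0\le r\le N$.

Let $\cB\subset{}^i\!\cA$ be the algebra generated by the $y_{j,r}$ with $j\ne i$ and $0\le r\le -a_{ij}$. The right side of the first identity vanishes for $r=N$. So $\cB x_i\subset x_i\cB+\cB$, and $\cA=\sum_sx_i^s\cB$. Suppose that $x=\sum_{s\le S}x_i^sb_s$ with $b_s\in\cB$ and $b_S\ne0$. Choose $\jj$ with $(b_S)_\jj\ne0$. The part of $x_{(i,\jj)}$ of degree $S$ in $t_0$ is $t_0^S(b_S)_\jj\ne0$. Thus $x\in{}^i\!\cA$ forces $S=0$, and ${}^i\!\cA=\cB$. In the same way, $\cA^i$ is generated by the $y'_{j,r}$ with $j\neq i$ and $0\le r\le-a_{ij}$.

By \eqref{eq:R}, $R(u_k\tau_k^r)=v^{c(N/2-r)}\sigma_k^{N-r}t_k$ whenever $j_k=j$. Summing over $k$ gives
\[
R\big((y_{j,r})_{(\jj,i)}\big)=v^{c(N/2-r)}(y'_{j,N-r})_{(i,\jj)},
\]
with a scalar independent of $\jj$. By \eqref{eq:restriction}, $\cA$ embeds in both $\prod_\jj\cK_{(\jj,i)}$ and $\prod_\jj\cK_{(i,\jj)}$. The isomorphism $\prod_\jj R_{i,\jj}$ matches the generators of ${}^i\!\cA$ and $\cA^i$ up to scalars, so it restricts to the required $T_i$. The degree $\alpha_j+r\alpha_i$ is sent to $\alpha_j+(N-r)\alpha_i=s_i(\alpha_j+r\alpha_i)$.
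\end{proof}

\begin{proposition}\label{pr:reflect}
Suppose that $\theta(\beta)=0$ and $\theta(\alpha_i)<0$, and put $\theta'=\theta\circ s_i$. Then $T_i$ restricts to an isomorphism $\cA^\theta_\beta\to\cA^{\theta'}_{s_i\beta}$.
\end{proposition}

\begin{proof}
Put $h=\theta'(\alpha_i)=-\theta(\alpha_i)>0$. For $r>0$, an element of $\cA_\beta^\theta$ has no prefix $r\alpha_i$, and an element of $\cA^{\theta'}_{s_i\beta}$ has no prefix $s_i\beta-r\alpha_i$. So the two spaces lie in ${}^i\!\cA$ and $\cA^i$ respectively.

Take a word $\jj$ and a position $1\le p\le m$ with $j_p=i$. Define monomial valuations by
\[
\nu(t_k)=\begin{cases}\theta'(\alpha_{j_k})&k<p,\\0&k\ge p,\end{cases}\qquad
\nu'(u_k)=\begin{cases}\theta(\alpha_{j_k})&k\le p,\\0&k>p.\end{cases}
\]
For $k<p$ we have $\nu(\sigma_k)=h$ and $\nu'(\tau_k)=-h$. For $k\ge p$ both values are $0$. We check from \eqref{eq:Rfactored} that the valuations are matched. For $1\le k<p$,
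\[
\nu(Ru_k)=\theta'(\alpha_{j_k})-a_{ij_k}h=\theta(\alpha_{j_k}),\qquad
\nu'(R^{-1}t_k)=\theta(\alpha_{j_k})+a_{ij_k}h=\theta'(\alpha_{j_k}).
\]
Also $\nu(Ru_p)=-h$, $\nu'(R^{-1}t_p)=0$ and $\nu'(R^{-1}t_0)=h$, and all values are $0$ for $k>p$. Thus \eqref{eq:matched} gives
\[
\nu\big((T_ix)_{(i,\jj)}\big)=\nu'\big(x_{(\jj,i)}\big)\qquad(x\in{}^i\!\cA).
\]
The left side is a minimum of $\theta'$ over some prefixes of $T_ix$. The right side is a minimum of $\theta$ over some prefixes of $x$. Every prefix of either element occurs for some $\jj$ and $p$. Indeed, if it comes from a word $(\jj',\jj'')$ cut after $\jj'$, take $\jj=(\jj',i,\jj'')$ and use \eqref{eq:restriction}. Hence $\theta\ge0$ on the prefixes of $x$ if and only if $\theta'\ge0$ on the prefixes of $T_ix$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Call $x\in\cA$ \emph{good} if each of its components is zero or a cluster monomial. By Theorem \ref{th:deletion} and \eqref{eq:restriction}, it is enough to test the words beginning with a given letter $i$, or the words ending with $i$. Propositions \ref{pr:rotation} and \ref{pr:T} then show that $x\in{}^i\!\cA$ is good if and only if $T_ix$ is good.

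We use induction on the height of $\beta$. If $\beta=\alpha_i$, then $\cA^\theta_\beta=\kk x_i$, and we put $x^{\beta,\theta}=x_i$. This element is good, because $(x_i)_{(\jj,i)}=\tau_0=R^{-1}(t_0^{-1})$ and $t_0^{-1}$ belongs to the initial cluster of $(i,\jj)$.

Otherwise choose $i$ such that $\beta'=s_i\beta$ is a positive root of smaller height. Put $\theta'=\theta\circ s_i$, so that $\ker\theta'=\ZZ\beta'$. Since $\alpha_i\notin\ZZ\beta$, we have $\theta(\alpha_i)\neq0$. Apply Proposition \ref{pr:reflect} to $(\beta,\theta)$ if $\theta(\alpha_i)<0$, and to $(\beta',\theta')$ if $\theta(\alpha_i)>0$. It shows that $\cA^\theta_\beta$ is spanned by the nonzero good element
\[
x^{\beta,\theta}=\begin{cases}T_i^{-1}x^{\beta',\theta'}&\theta(\alpha_i)<0,\\ T_i\,x^{\beta',\theta'}&\theta(\alpha_i)>0.\end{cases}
\]

Finally, describe cluster monomials by mutation sequences and exponent vectors. The bijection of Proposition \ref{pr:rotation} acts on these data in a way independent of $(\kk,v^{1/2})$, so it commutes with specialization. Setting a variable to zero also commutes with specialization. The last assertion follows by the same induction.
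\end{proof}

\section{Valued quivers and proof of Main Theorem \ref{th:main}}\label{sec:quivers}

\subsection{Proof of parts (a) and (b)}
Let $\cH$ be the Hall--Ringel algebra of $(Q,\mathbf d)$ and $\cH^*$ its graded dual. The space $\cH^*$ has a basis $[V]^*$ of rescaled delta functions. By \cite[Theorem 2.1]{BR} and its proof, $[V]^*\mapsto X_{V,\ii}$ is an algebra homomorphism $\Psi_\ii:\cH^*\to P_\ii$. Moreover, $\Psi_\ii(x)$ depends only on the restriction of $x$ to the subalgebra $\mathcal C\subset\cH$ generated by the simple representations. Put $x_V=(X_{V,\ii})_\ii$, so that $x_{S_j}=x_j$.

\begin{lemma}\label{le:inA}
For every representation $V$, one has $x_V\in\cA$ and $X_{V,\ii_0}=t^{|V|}$.
\end{lemma}

\begin{proof}
Green's form $([U],[W])=\delta_{[U],[W]}/|\operatorname{Aut}U|$ makes the product adjoint to the coproduct \cite{Green}. It therefore identifies the algebras $\cH$ and $\cH^*$, and takes $\mathcal C$ onto the subalgebra generated by the $[S_j]^*$. The form is positive definite on the finite-dimensional graded pieces, so it is nondegenerate on $\mathcal C$. Hence $[V]^*$ agrees on $\mathcal C$ with a polynomial in the $[S_j]^*$, and $x_V\in\cA$.

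The representation $V$ has exactly one flag for the word $\ii_0$, and $\langle S_\ell,S_k\rangle=0$ for $k<\ell$. This gives the second assertion.
\end{proof}

By Theorem \ref{th:stable} for simple roots, every $(x_j)_\ii$ lies in $\cU_\ii$. So Lemma \ref{le:inA} proves part (a).

\begin{proposition}\label{pr:exceptional}
Let $V$ be exceptional and $\beta=|V|$. Then $x_V=x^{\beta,\theta}$ for some $\theta$ with kernel $\ZZ\beta$, which can be chosen independently of $\FF$.
\end{proposition}

\begin{proof}
We use the standard facts that $\beta$ is a real root and that $\End V$ is a division ring; see \cite{Rin}. Put $\theta_0(\gamma)=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle$, and let $W$ be a nonzero proper quotient of $V$. The category is hereditary, so $\Ext^1(V,W)$ is a quotient of $\Ext^1(V,V)=0$. Hence $\langle V,W\rangle>0$. A nonzero map $W\to V$ would give a nonzero non-injective endomorphism of $V$. Hence $\langle W,V\rangle\le0$, and $\theta_0(|W|)>0$.

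Real roots are primitive. So the maps $\theta$ with kernel $\ZZ\beta$ are dense among those vanishing on $\beta$. Choose one which is positive on the finitely many $\gamma$ with $0\le\gamma\le\beta$ and $\theta_0(\gamma)>0$. By \eqref{eq:character}, the prefixes of $x_V$ are dimension vectors of quotients of $V$. Thus $x_V\in\cA^\theta_\beta$, and $x_V\doteq x^{\beta,\theta}$ by Theorem \ref{th:stable}. The word $\ii_0$ has no exchangeable position, so its cluster monomials are the $t^\ba$. Comparing the components at $\ii_0$ shows that the scalar is $1$.
\end{proof}

Now let $V=V_1\oplus\dots\oplus V_r$ be rigid, with each $V_s$ exceptional. A product $[U]^*[W]^*$ is a combination, with nonzero coefficients, of the classes of the extensions of $U$ by $W$. All extensions between summands of $V$ split. Hence $x_V\doteq x_{V_1}\cdots x_{V_r}$, and the $x_{V_s}$ commute up to scalars. The components at $\ii_0$ determine all these scalars. With $\lambda_{ss'}=\Lambda(|V_s|,|V_{s'}|)$ computed for the word $\ii_0$, we get
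\begin{equation}\label{eq:product}
x_{V_s}x_{V_{s'}}=v^{\lambda_{ss'}}x_{V_{s'}}x_{V_s},\qquad
x_V=v^{-\frac12\sum_{s<s'}\lambda_{ss'}}\,x_{V_1}\cdots x_{V_r}.
\end{equation}
Under the hypothesis of (b), $X_{V,\ii}\ne0$, so every $X_{V_s,\ii}$ is nonzero. By Proposition \ref{pr:exceptional} and Theorem \ref{th:stable} these are cluster monomials. By Lemma \ref{le:commute} they belong to one seed, and by \eqref{eq:product} their normalized product is $X_{V,\ii}$. This proves part (b).

\subsection{Proof of part (c)}
Assume that $(\ii_0,\ii_0)$ is a subword of $\ii$. Write $\ii=(\ii',\ii'')$, where each of the two parts contains $\ii_0$. By Lemma \ref{le:inA} and \eqref{eq:restriction}, $X_{V,\ii}$ has a term involving only variables of $\ii'$ and a term involving only variables of $\ii''$. In particular,
\begin{equation}\label{eq:order}
\ord_{t_k}X_{V,\ii}=0\ \text{ for all }k,\qquad\text{and $X_{V,\ii}$ is not a unit of $\cL_\ii$ if $V\ne0$.}
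\end{equation}

\begin{lemma}\label{le:noninitial}
If $X_{V,\ii}$ is a cluster monomial $Y^\ba$, then no $Y_\ell$ with $\ell\in\ex$ and $a_\ell>0$ is a unit of $\cL_\ii$. In particular, all these variables are non-initial.
\end{lemma}

\begin{proof}
Suppose that $Y_\ell\doteq t^\bb$. By Lemma \ref{le:line}(a),(b), we have $\xi_k(\bb)>0$ for some $k\in\ex$. Write $X_{V,\ii}\doteq t^\bb z$ with $z=Y^{\ba-\eps_\ell}\in\cU_\ii$. Since $zt^\bb\doteq t^\bb z$, the form $\Lambda(\cdot,\bb)$ is constant on $\supp z$. By \eqref{eq:compatible}, no two points of $\supp z$ differ by a nonzero multiple of $\be_k$. Lemma \ref{le:line} now gives $\xi_k\ge0$ on $\supp z$. Hence $\xi_k>0$ on $\supp X_{V,\ii}$.

On the other hand, consider the letters of the subword $(\ii_0,\ii_0)$ which lie strictly between the positions $k$ and $k^+$. They are consecutive in that subword and avoid $i_k$, so there are fewer than $n$ of them. The remaining letters therefore still contain $\ii_0$. So some exponent of $X_{V,\ii}$ vanishes strictly between $k$ and $k^+$. By \eqref{eq:xi}, $\xi_k\le0$ on this exponent, a contradiction.
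\end{proof}

\begin{lemma}\label{le:irreducible}
If $V$ is exceptional, then $X_{V,\ii}$ is not a product of two non-units of $\cL_\ii$.
\end{lemma}

\begin{proof}
Let $X_{V,\ii}=fg$. By \eqref{eq:order}, after moving a monomial from one factor to the other we may assume that $f,g\in P_\ii$. Factors of a homogeneous element of $\cL_\ii$ are homogeneous. Let $\gamma$ and $\beta-\gamma$ be their degrees, where $\beta=|V|$.

Take $\theta$ from Proposition \ref{pr:exceptional}. Put $\nu(t_k)=\theta(\alpha_{i_k})$ for the positions of $\ii'$, and $\nu(t_k)=0$ for those of $\ii''$. Then $\nu(fg)\ge0$ by semistability. The product $fg$ stays nonzero when the variables of either part are set to zero, so the same holds for $f$ and for $g$. Hence
\[
\nu(f)\le\min(0,\theta(\gamma)),\qquad\nu(g)\le\min(0,-\theta(\gamma)).
\]
It follows that $\theta(\gamma)=0$. So $\gamma$ is $0$ or $\beta$, and one factor is a scalar.
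\end{proof}

\begin{lemma}\label{le:recognize}
Let $E$ be rigid. If the subrepresentations of $V$ and of $E$ have the same set of dimension vectors, then $V$ is rigid.
\end{lemma}

\begin{proof}
The hypothesis gives $|V|=|E|$. For any $W$, let $\operatorname{tr}W$ be the sum of the images of all maps $E\to W$. For $U\subset W$ we have
\[
\langle E,U\rangle\le\dim_\FF\Hom(E,U)\le\dim_\FF\Hom(E,W).
\]
Both inequalities are equalities for $U=\operatorname{tr}W$, since $\Ext^1(E,\cdot)$ vanishes on quotients of powers of $E$. Conversely, equality in the second forces $U\supset\operatorname{tr}W$. For $W=E$, the maximum of $\langle E,U\rangle$ is therefore attained only at the dimension vector $|E|$. By hypothesis the same holds for $W=V$. So $\operatorname{tr}V=V$, and $V$ is a quotient of a power of $E$.

The dual argument, with quotients and $\langle\cdot,E\rangle$, embeds $V$ in a power of $E$. By heredity, the embedding gives $\Ext^1(V,E)=0$, and the surjection then gives $\Ext^1(V,V)=0$.
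\end{proof}

We can now prove (c). If $V$ is rigid, then $X_{V,\ii}$ is a cluster monomial by (b). Conversely, suppose that $X_{V,\ii}$ is a cluster monomial. By Theorem \ref{th:deletion}, so is $X_{V,(\ii_0,\ii_0)}$, and by Lemma \ref{le:noninitial} it involves no initial exchangeable variable. Up to coefficients, every such cluster monomial of $\cU_{(\ii_0,\ii_0)}$ is the character of a rigid representation. This is the theorem of \cite{Rup}, in the form stated in \cite{RS}, combined with \cite[Theorem 2.5]{BR}. So
\[
X_{V,(\ii_0,\ii_0)}\doteq t^\bb X_{E,(\ii_0,\ii_0)}
\]
with $E$ rigid, and $\bb=0$ by \eqref{eq:order}. The support of $X_{V,(\ii_0,\ii_0)}$ consists of the vectors $(|V/U|,|U|)$ with $U\subset V$. Lemma \ref{le:recognize} shows that $V$ is rigid.

If $V$ is exceptional, then \eqref{eq:order} and Lemmas \ref{le:noninitial} and \ref{le:irreducible} show that the cluster monomial $X_{V,\ii}$ has exactly one exchangeable factor, and that this factor is non-initial. If $V$ is rigid and decomposable, then $X_{V,\ii}$ is a product of two non-units of $\cU_\ii$ by \eqref{eq:product} and \eqref{eq:order}. If $V=0$, it is a unit. In these two cases it is not a cluster variable, by Lemma \ref{le:line}(b).

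Finally, suppose that $X_{V,\ii}\doteq t^\bb X_{V',\ii}$ with $V$ and $V'$ exceptional. Then $\bb=0$ by \eqref{eq:order}, so $|V|=|V'|$. A rigid representation is determined by its dimension vector, so $V\cong V'$. This completes the proof of Main Theorem \ref{th:main}. \qed

\section{Cuspidal modules and proof of Theorem \ref{th:positive}}\label{sec:klr}

We work in the generic case. Let $U_+$ be Lusztig's algebra \cite[Chapter 1]{Lus} over $\kk$, with generators $E_i$ and twisted coproduct $r$. Write $E_\ii^{(\ba)}=E_{i_1}^{(a_1)}\cdots E_{i_m}^{(a_m)}$ for a product of divided powers. To a homogeneous linear form $\chi$ on $U_+$ we attach the family
\[
\Phi(\chi)_\ii=\sum_\ba\chi\big(E_\ii^{(\ba)}\big)\,t^\ba .
\]
This is the usual formula for the Feigin homomorphisms, and $\Phi(\chi)\in\cA$. To check the latter, note that \cite[1.4.2]{Lus} gives
\[
r\big(E_\ii^{(\mathbf c)}\big)=\sum_{\ba+\bb=\mathbf c}v^{\frac12(|\ba|,|\bb|)+\frac12\Lambda(\ba,\bb)}E_\ii^{(\ba)}\otimes E_\ii^{(\bb)}.
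\]
So $\Phi(\chi\chi')=v^{\frac12(\gamma,\gamma')}\Phi(\chi)\Phi(\chi')$ for forms of degrees $\gamma$ and $\gamma'$. The graded dual of $U_+$ is generated in the degrees $\alpha_i$, because Lusztig's form is nondegenerate. In degree $\alpha_i$ the image of $\Phi$ is $\kk x_i$.

Let $\mathsf R(\beta)$ be the KLR algebra of $A$ and $\beta$ over $\mathbb C$. We need three known facts.

\begin{enumerate}
\item[(K1)] A finite-dimensional graded $\mathsf R(\beta)$-module $L$ defines a linear form $\chi_L$ on $U_+$ of degree $\beta$. Up to a power of $v$, its value on $E_\ii^{(\ba)}$ is the graded dimension of the image in $L$ of the corresponding divided power idempotent \cite{KL1,KL2}. We call $\Phi(\chi_L)$ the \emph{character} of $L$. Its coefficients lie in $\ZZ_{\ge0}[v^{\pm1}]$.

\item[(K2)] If $L$ is simple, one of these values is a power of $v$. It is found by repeatedly removing the longest possible final string of equal letters \cite[Section 3.2]{KL1}, \cite{KL2}.

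\item[(K3)] Let $\beta$ be a positive real root and $\ker\theta=\ZZ\beta$. There is a simple graded $\mathsf R(\beta)$-module whose restriction to $\mathsf R(\gamma)\otimes\mathsf R(\beta-\gamma)$ vanishes whenever $\theta(\gamma)<0$. It is the cuspidal module of \cite[Section 2]{TW} for the charge $\theta+\sqrt{-1}\,\mathrm{ht}$, where $\mathrm{ht}$ is the height; see also \cite[Theorem 8.7]{McN}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:positive}]
Let $L$ be the module in (K3). Its character is a nonzero element of $\cA^\theta_\beta$. By Theorem \ref{th:stable}, $\Phi(\chi_L)=c\,x^{\beta,\theta}$ with $c\in\kk^\times$. By Theorem \ref{th:freezing}(a), the coefficients of $x^{\beta,\theta}$ lie in $\ZZ[v^{\pm1/2}]$, and one of them is $1$. So $c\in\ZZ_{\ge0}[v^{\pm1}]$ by (K1), and $c$ is a unit of $\ZZ[v^{\pm1/2}]$ by (K2). Thus $c$ is a power of $v$, and shifting the grading of $L$ proves (a).

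For (b), fix the dimension vector $|V|$. There are finitely many ways to write it as a sum of positive roots. So the exceptional summands of the rigid representation have the same dimension vectors $\beta_1,\dots,\beta_r$ over infinitely many finite fields. Over these fields, Proposition \ref{pr:exceptional}, formula \eqref{eq:product} and the last assertion of Theorem \ref{th:stable} show that $x_V$ is the specialization of one generic element
\[
v^{-\frac12\sum_{s<s'}\lambda_{ss'}}\,x^{\beta_1,\theta_1}\cdots x^{\beta_r,\theta_r}.
\]
By (a), its coefficients lie in $\ZZ_{\ge0}[v^{\pm1/2}]$. In view of \eqref{eq:character}, there is $P\in\ZZ_{\ge0}[z^{\pm1}]$ such that $p^V_{\ii,\ba}(z^4)=P(z)$ for infinitely many values $z=|\FF|^{1/4}$. The two Laurent polynomials are therefore equal, which proves (b).
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Main Theorem \ref{th:main}(b) cannot be strengthened to the literal statement of \cite[Conjecture 2.12(b)]{BR}.

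\begin{example}
Let $Q$ be $1\to2\to3$ with all $d_i=1$. The word $\ii=(1,3,2,1,3)$ is reduced, and $\ex=\{1,2\}$. By \eqref{eq:xi},
\[
X_{S_2,\ii}=t_3=X^{(1,1,-1,0,0)}\doteq X_1X_2X_3^{-1}.
\]
This cluster monomial has two exchangeable factors, so it is not a cluster variable by Lemma \ref{le:line}(b). For the reduced word $(3,2,1)$ and the exceptional representation of dimension vector $\alpha_1+\alpha_2$, there are no flags and the character is zero.
\end{example}

The second example shows that the two surjectivity statements of \cite[Theorem 2.9]{BR} do not extend to all words.

\begin{example}
Let $Q$ have one vertex. For $\ii=(1,1,1)$ the algebra $\cU_\ii$ has cluster type $A_2$. It has three non-initial cluster variables, while the only exceptional representation gives $t_1+t_2+t_3$. For the non-reduced word $\ii=(1,1)$, the image of the Feigin homomorphism is $\kk[t_1+t_2]$, and the coefficient $X_2=t^{\eps_1-\eps_2}$ has degree zero. Adjoining $X_2^{\pm1}$ therefore does not produce $X_1=t_1^{-1}$.
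\end{example}

\end{document}
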